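\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introRAAG}{Corollary \ref{cor:RAAG}}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introDichotomy}{Corollary \ref{cor:dichotomy}}
\newtheorem*{introRips}{Theorem \ref{thm:rips}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Commensurated and subnormal subgroups of RAAGs]{On commensurated and subnormal subgroups of right-angled Artin groups and graph products of groups}
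\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casals-Ruiz and Lopez de Gamiz Zearra extended a theorem of Schreier by showing that the quotient of a right-angled Artin group (RAAG) by a finitely generated full normal subgroup is virtually abelian, and they proved a similar result for graph products.

We weaken both normality and finite generation. A commensurated subgroup of a RAAG either maps onto a free group of infinite rank, or it is finitely generated and has finite index in the kernel of a homomorphism from a direct factor to a free abelian group. We prove a corresponding theorem for graph products.

Unlike Schreier's theorem, this does not extend to subnormal subgroups. We construct a single RAAG such that every finitely presented group is the quotient of one of its finite index subgroups by a finitely generated normal subgroup. This answers a question of the above authors in the negative.
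\end{abstract}

\maketitle

\section{Introduction}

Schreier \cite{Schreier} proved that in a free group every nontrivial finitely generated normal subgroup has finite index. His theorem remains true if the subgroup is only assumed to be subnormal or commensurated (see \cite{Greenberg,KS}). Here $H<G$ is \emph{commensurated} if $H\cap gHg^{-1}$ has finite index in $H$ for every $g\in G$.

Casals-Ruiz and Lopez de Gamiz Zearra \cite{CL} found the analogue of Schreier's theorem for right-angled Artin groups (RAAGs) and graph products. The join decomposition of the defining graph splits a graph product $G$ as
\begin{equation}\label{eq:product}
G=G_Z\times P_1\times\dots\times P_k.
\end{equation}
The group $G_Z$ is the direct product of the \emph{central} vertex groups, those whose vertex is adjacent to all others, and each $P_i$ is a graph product over a graph which has at least two vertices and is not a join. A subgroup is \emph{full} if it meets each $P_i$ and each central vertex group nontrivially. The main result of \cite{CL}, Theorem 2.5 there, says that if $N$ is a finitely generated full normal subgroup, then $G/N$ is abelian-by-finite and finite-by-abelian, provided that the proper quotients of the central vertex groups are.

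In this paper we show that both normality and finite generation can be weakened in that theorem, and we determine what happens for subnormal subgroups. For RAAGs, our first result reads as follows.

\begin{introRAAG}
Let $H$ be a commensurated subgroup of a RAAG $G$. The following are equivalent:
\begin{enumerate}[(a)]
\item $H$ is finitely generated;
\item $H_1(H;\mathbb K)$ is finite dimensional for some field $\mathbb K$;
\item $H$ does not map onto a free group of infinite rank.
\end{enumerate}
If they hold, then $H$ has finite index in the kernel of a homomorphism $G'\to\Z^r$, where $G'$ is a direct factor of $G$, and $G'=G$ if $H$ is full.
\end{introRAAG}

To state the general theorem, call a subgroup of a graph product \emph{narrow} if it does not map onto a free product of infinitely many groups, each of which is infinite cyclic or a nontrivial subgroup of a vertex group. Every finitely generated subgroup is narrow. For $H<G$, let $P(H)$ be the product of those factors $P_i$ in \eqref{eq:product} in which $H$ has infinite projection.

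\begin{introMain}
Let $G$ be a graph product of groups, let $H<G$ be a narrow commensurated subgroup and let $P=P(H)$.
\begin{enumerate}
\item If $H$ is normal, then the image of $P$ in $G/H$ has a centraliser of finite index. In particular, this image is centre-by-finite.
\item If $P$ is finitely generated, which is automatic when $H$ is, then $H$ contains a finite index subgroup of $[P,P]$, and the projection of $H$ to $P$ is finitely generated.
\end{enumerate}
\end{introMain}

Nothing is assumed about fullness or about the central vertex groups. The theorem of \cite{CL} follows from (1) (see Corollary \ref{cor:normal}), and the hypothesis on $P$ in (2) cannot be removed (see Remark \ref{rem:example}). When there are no central vertices we obtain a dichotomy.

\begin{introDichotomy}
Let $G$ be a graph product of finitely generated groups without central vertices and let $H<G$ be commensurated. Either $H$ maps onto a free product of infinitely many nontrivial groups, or $H$ is finitely generated and commensurable with a normal subgroup $K$ of $G$ such that $[P(H),P(H)]\le K\le P(H)$.
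\end{introDichotomy}

The theorem of \cite{CL} has been carried over to pro-$\mathcal C$ groups by Kochloukova and Zalesskii \cite{KZ} and to certain Artin groups by Lopez de Gamiz Zearra and Mart\'inez-P\'erez \cite{LM}. Both papers concern finitely generated normal subgroups. The closest result to ours is due to Le Boudec and Reid \cite[Proposition 7.1]{LR}: in an irreducible graph product of finite groups, an infinite finitely generated commensurated subgroup has finite index. For kernels of homomorphisms from a RAAG to $\Z$, the equivalence of (a) and (b) is known (see \cite{PS}).

We use the idea of \cite{CL} of obtaining finitely many double cosets from an action on a tree and, as in \cite{LR}, we pass to the Schlichting completion. The main new step is Proposition \ref{prop:cocompact}, which produces cocompact actions on trees without finite generation.

It is natural to expect a version of Theorem \ref{thm:main} for finitely generated subnormal subgroups, or at least for normal subgroups of finite index subgroups, perhaps with nilpotent quotients in place of abelian ones. Our second result shows that no restriction survives, apart from the obvious one that the quotient is finitely presented.

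\begin{introRips}
There is a finite graph $\Gamma$, which is not a join, with the following property. For every finitely presented group $Q$, the RAAG $A_\Gamma$ has a finite index subgroup that maps onto $Q$ with finitely generated kernel. The same holds for the right-angled Coxeter group $W_\Gamma$.
\end{introRips}

This should be compared with the version of the Rips construction \cite{Rips} due to Haglund and Wise \cite{HW}. It gives a subgroup of a RAAG that maps onto a finite index subgroup of $Q$ with finitely generated kernel. There the RAAG depends on $Q$ and the subgroup is hyperbolic, so in general of infinite index. Our construction is elementary and does not use theirs.

With a theorem of Karrass and Solitar \cite{KS} in mind, \cite[Question 1.8]{CL} asks the following. If a finitely generated subgroup $H$ of a RAAG $G$ contains a full normal subgroup of $G$, is some finite index subgroup of $H$ joined to $G$ by a subnormal series with finite or cyclic factors? Theorem \ref{thm:rips} shows that the answer is no, even if $G$ is directly indecomposable and $H$ is subnormal (see Corollary \ref{cor:failure}).

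Our graph $\Gamma$ is very large, and we prove nothing about the kernels beyond finite generation. We leave the following open.

\begin{question}
Which graphs have the property of Theorem \ref{thm:rips}? Can a finite index subgroup of a RAAG map onto a non-abelian free group with nontrivial finitely presented kernel which is full?
\end{question}

\section{Graph products}

Let $\Gamma$ be a finite simplicial graph with vertex set $V$, and let $G$ be the graph product of nontrivial groups $G_v$, $v\in V$. We write $\lk(v)$ for the set of neighbours of $v$, and $\st(v)=\lk(v)\cup\{v\}$. For $S\subseteq V$, let $G_S$ be the subgroup generated by the $G_v$ with $v\in S$. Killing the other vertex groups gives a retraction $G\to G_S$, and it follows that $G_S\cap G_{S'}=G_{S\cap S'}$. In \eqref{eq:product} we write $P_i=G_{V_i}$, and we denote by $p_i$ the projection to $P_i$.

Each $v\in V$ gives a splitting
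\[
G=G_{V\setminus v}\ast_{G_{\lk(v)}}G_{\st(v)},\qquad\text{where } G_{\st(v)}=G_v\times G_{\lk(v)}.
\]
Let $T_v$ be its Bass--Serre tree. Its edges are the left cosets of $G_{\lk(v)}$, and its vertices are the left cosets of $G_{V\setminus v}$ and of $G_{\st(v)}$. We allow $v$ to be central, in which case $T_v$ is a star. We refer to \cite{Bass} for standard facts about actions on trees.

\begin{lemma}\label{lem:parabolic}
Suppose that $\Gamma$ is not a join and that $H<G$ lies in a conjugate of $G_S$, where $S\ne V$. If $H$ is commensurated, then it is finite. If $H$ is normal, then it is trivial.
\end{lemma}

\begin{proof}
It is enough to show that finitely many conjugates of $G_S$ have trivial intersection. We use induction on $|S|$. If $S\neq\emptyset$, there are non-adjacent vertices $u\in S$ and $w\notin S$. Let $1\ne g\in G_w$. In $T_w$, the vertices $G_{V\setminus w}$ and $gG_{V\setminus w}$ are distinct neighbours of $G_{\st(w)}$, so an element that fixes both lies in $G_{\lk(w)}$. Thus $G_S\cap gG_Sg^{-1}\le G_{S\cap\lk(w)}$, and $S\cap\lk(w)$ is smaller than $S$.
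\end{proof}

The next proposition is immediate for finitely generated subgroups. It is related to the use of non-separating hyperplanes to produce homology in special cube complexes (see \cite{Bregman}).

\begin{proposition}\label{prop:cocompact}
Let $H<G$ be narrow. For every $v\in V$, the tree $T_v$ has an $H$-invariant subtree with finitely many $H$-orbits of edges.
\end{proposition}

\begin{proof}
We treat all vertices of $\Gamma$ at once. Let $G$ act on the right on $\Omega=H\backslash G$, with base point $o=H$. For $x\in\Omega$, consider the subsets
\[
a_v(x)=xG_{V\setminus v},\qquad b_v(x)=xG_{\st(v)},\qquad e_v(x)=xG_{\lk(v)}
\]
of $\Omega$. The graph $Y_v=H\backslash T_v$ has the $e_v(x)$ as edges, and $e_v(x)$ joins the \emph{$a$-vertex} $a_v(x)$ to the \emph{$b$-vertex} $b_v(x)$.

For $b=b_v(x)$, let $H_b$ be the projection to $G_v$ of the stabiliser of $x$ in $G_v\times G_{\lk(v)}$. It is well defined up to conjugacy. The group $H$ is the fundamental group of a graph of groups over $Y_v$. Killing the groups at all the $a$-vertices kills the edge groups and replaces the group at $b$ by $H_b$. So $H$ maps onto the free product of $\pi_1(Y_v)$ and all the $H_b$. Since $H$ is narrow, $\pi_1(Y_v)$ has finite rank and only finitely many $H_b$ are nontrivial.

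A \emph{syllable} is a nontrivial element of a vertex group. A \emph{walk} is a sequence $x_0,\dots,x_n\in\Omega$ together with syllables $g_1,\dots,g_n$ such that $x_i=x_{i-1}g_i$. Its \emph{shadow} in $Y_v$ is the path from $a_v(x_0)$ to $a_v(x_n)$ which, for each $g_i\in G_v$ in turn, runs along $e_v(x_{i-1})$ to $b_v(x_i)$ and then along $e_v(x_i)$.

Let $D\ni o$ be the union of finitely many walks starting at $o$, and let $C_v\subseteq Y_v$ be the subgraph formed by the edges $e_v(x)$ with $x\in D$. It is finite and connected, and a vertex belongs to it if and only if, as a subset of $\Omega$, it meets $D$. We choose $D$ so large that, for every $v$, the graph $C_v$ contains all embedded cycles of $Y_v$ and all $b$ with $H_b\ne1$. Then $Y_v$ is obtained from $C_v$ by attaching trees. The \emph{height} of a vertex is its distance to $C_v$. Every vertex of positive height has exactly one descending edge, and its other edges ascend.

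Write $h\in H$ as a product $g_1\cdots g_n$ of as few syllables as possible. Put $x_i=og_1\cdots g_i$ and let $\gamma_v$ be the shadow of this walk in $Y_v$. It is a closed path based in $C_v$. We claim that $\gamma_v$ stays in $C_v$ for every $v$.

Suppose not. Then some $\gamma_v$ has a \emph{peak}, that is, it visits a vertex of positive height, arriving and leaving along the descending edge. A peak is not a $b$-vertex: if $e_v(x)=e_v(xg)$ with $1\neq g\in G_v$, then $H_b\ne1$ for $b=b_v(x)$, and so $b\in C_v$. Hence a peak is given by consecutive $G_v$-syllables $g_i$ and $g_j$ such that
\[
a=a_v(x_i)=\dots=a_v(x_{j-1})
\]
is disjoint from $D$ and $e=e_v(x_i)=e_v(x_{j-1})$ is the descending edge at $a$. Choose $v$ and the peak so that $j-i$ is minimal.

Since $n$ is minimal, some syllable between $g_i$ and $g_j$ lies in a group $G_w$ with $w\notin\st(v)$. Let $\delta\subseteq\gamma_w$ be the shadow of $x_i,\dots,x_{j-1}$ in $Y_w$. It has positive length, and it is closed because $x_{j-1}\in e\subseteq a_w(x_i)$. As $\st(w)\subseteq V\setminus v$, every $b$-vertex of $\delta$ is a subset of $a$, and therefore has positive height. By the minimality of $j-i$, no peak of $\gamma_w$ occurs in the interior of $\delta$. So the height on $\delta$ is maximal only at its two ends, and the first edge of $\delta$ descends from $a_w(x_i)$ to a $b$-vertex $b'\subseteq a$. Consequently, every path from $C_w$ to $a_w(x_i)$ passes through $b'$.

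Now let $m\geq 1$ be the least index with $x_m\in a$. Then $g_m\in G_v$, and $\gamma_v$ reaches $a$ for the first time along $e_v(x_m)$. This edge must be $e$, so $x_m\in e\subseteq a_w(x_i)$. The shadow of $x_0,\dots,x_m$ in $Y_w$ is thus a path from $C_w$ to $a_w(x_i)$. Each of its $b$-vertices contains a point $x_l$ with $l<m$. Since $x_l\notin a$, none of them is $b'$. This contradiction proves the claim.

Let $t$ be the vertex $G_{V\setminus v}$ of $T_v$. The path $\gamma_v$ lifts to a path from $t$ to $ht$, so the geodesic $[t,ht]$ projects into $C_v$. As $h$ was arbitrary, the subtree spanned by $Ht$ projects into the finite graph $C_v$.
\end{proof}

\begin{proposition}\label{prop:double}
Let $H<G$ be narrow and commensurated, and suppose that $p_i(H)$ is infinite. Then $H\backslash G/G_{\lk(v)}$ is finite for every $v\in V_i$.
\end{proposition}

\begin{proof}
The sets $V_i\setminus v$ and $V_i\cap\st(v)$ are proper subsets of $V_i$. By Lemma \ref{lem:parabolic}, applied to $p_i(H)<P_i$, the group $H$ fixes no vertex of $T_v$.

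Let $T'$ be the subtree given by Proposition \ref{prop:cocompact}. If every element of $H$ were elliptic, then $H$ would fix an end of $T'$ and preserve a Busemann function for it. This is impossible because $H\backslash T'$ is finite. So $H$ has hyperbolic elements, and the union of their axes is contained in $T'$. A hyperbolic element has the same axis as its nontrivial powers, and $H$ is commensurated, so this union is $G$-invariant. Since $G$ is transitive on edges, $T'=T_v$. The double cosets are the edges of $H\backslash T_v$.
\end{proof}

We need two known results. In the first, the assertion about $B(L)$ is due to M\"oller \cite{Moller}, building on Trofimov \cite{Trofimov}, and the assertion about $[L,L]$ is due to Grosser and Moskowitz \cite[Theorem 3.20]{GM}.

\begin{theorem}\label{thm:FC}
Let $L$ be a compactly generated totally disconnected locally compact group. The subgroup $B(L)$ of elements with relatively compact conjugacy class is closed. If $B(L)=L$, then $[L,L]$ is relatively compact.
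\end{theorem}

The second combines the criterion of Bieri, Neumann and Strebel \cite[Theorem B1]{BNS} with Meinert's computation of their invariant for graph products \cite{Meinert}. For a homomorphism $\chi\colon G\to\mathbb R$, let $L_\chi=\{v\in V\mid\chi(G_v)\ne0\}$.

\begin{theorem}\label{thm:BNS}
Let $G$ be a graph product of finitely generated groups and let $[G,G]\le K\le G$. Suppose that, for every nonzero $\chi\colon G\to\mathbb R$ vanishing on $K$, the set $L_\chi$ spans a connected subgraph and contains a neighbour of every vertex of $\Gamma$. Then $K$ is finitely generated.
\end{theorem}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a graph product of groups, let $H<G$ be a narrow commensurated subgroup and let $P=P(H)$.
\begin{enumerate}
\item If $H$ is normal, then the image of $P$ in $G/H$ has a centraliser of finite index. In particular, this image is centre-by-finite.
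\item If $P$ is finitely generated, which is automatic when $H$ is, then $H$ contains a finite index subgroup of $[P,P]$, and the projection of $H$ to $P$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $P=G_S$. By Proposition \ref{prop:double}, for each $v\in S$ there is a finite set $E_v$ with
\begin{equation}\label{eq:double}
G=G_{\lk(v)}E_vH.
\end{equation}

(1) If $H$ is normal, then $G_{\lk(v)}H/H$ has finite index in $G/H$ and centralises the image of $G_v$. The intersection of these subgroups over $v\in S$ has finite index and centralises the image of $P$.

(2) Applying the retraction $G\to G_v$ to \eqref{eq:double}, we see that the image of $H$ has finite index in $G_v$. So $P$ is finitely generated if $H$ is. From now on we assume that $P$ is finitely generated.

Let $\widehat G$ be the closure of the image of $G$ in the symmetric group of $\Omega=H\backslash G$, with the topology of pointwise convergence. Since $H$ has finite orbits on $\Omega$, the group $\widehat G$ is totally disconnected and locally compact, and the stabiliser $U$ of $o=H$ is compact and open. Let $L$ be the closure of the image of $P$. It has a dense finitely generated subgroup, so it is compactly generated.

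Let $v\in S$ and $g\in G_v$. Since $G_{\lk(v)}$ centralises $g$, \eqref{eq:double} shows that the images of all conjugates of $g$ lie in the compact set $\bigcup_{f\in E_v}Uf^{-1}gfU$. By density, the conjugacy class of $g$ in $L$ lies in this set too. Thus $B(L)$ contains the image of $P$. By Theorem \ref{thm:FC}, $B(L)=L$ and $[L,L]$ is relatively compact. Hence the orbit of $o$ under $[P,P]$ is finite, that is, $H\cap[P,P]$ has finite index in $[P,P]$.

The projection of $H$ to $P$ is again narrow and commensurated, so for the last assertion we may assume that $G=P$. Then $H$ has finite index in $K=H[G,G]$, and it suffices to check the hypothesis of Theorem \ref{thm:BNS}. Let $\chi\neq0$ vanish on $K$. By \eqref{eq:double}, $\chi(G_{\lk(v)})$ has finite index in $\chi(G)$, so it is nonzero. Thus every vertex $v$ has a neighbour in $L_\chi$.

Suppose that $L_\chi$ is the disjoint union of nonempty sets $L_1$ and $L_2$ with no edge between them. Then $\chi$ factors through an epimorphism
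\[
\pi\colon G\to G^*=\chi(G_{L_1})\ast\chi(G_{L_2}).
\]
The group $G^*$ is a graph product of two nontrivial free abelian groups over two non-adjacent vertices. The subgroup $\pi(H)$ is commensurated, and it is infinite because it contains a finite index subgroup of $[G^*,G^*]$. It is narrow, since otherwise it, and hence $H$, would map onto a free group of infinite rank. Both links are empty, so Proposition \ref{prop:double} shows that $\pi(H)$ has finite index in $G^*$. This is impossible, as $\chi$ is nonzero and vanishes on $H$. Therefore $L_\chi$ spans a connected subgraph.
\end{proof}

\begin{remark}\label{rem:example}
The hypothesis on $P$ in (2) is necessary. Let $A$ be the restricted direct product of infinitely many copies of $\mathrm{Alt}(5)$, and let $G=(A\ast A)\times(A\ast A)$, a graph product over a square. Let $R$ be the kernel of the folding map $A\ast A\to A$, and let $H$ be the preimage of the diagonal under $G\to A\times A$. Conjugacy classes in $A$ are finite, so $H$ is commensurated. We have $P(H)=G=[G,G]$, and $H$ has infinite index.

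Nevertheless $H$ is narrow. In a free product of infinitely many nontrivial groups, nontrivial normal subgroups have trivial centraliser. So an epimorphism from $H$ to such a group would kill $R\times1$ or $1\times R$, and would factor through $A\ast A$. But $A$ is a torsion group, so by the Kurosh theorem each copy of $A$ maps into a conjugate of a free factor, and the map is not onto.
\end{remark}

\section{Corollaries of the main result}

We first recover \cite[Theorem 2.5]{CL}, with narrowness in place of finite generation. Note that a group is centre-by-finite if and only if it is both abelian-by-finite and finite-by-abelian. One direction is Schur's theorem. For the other, intersect an abelian subgroup of finite index with the centralisers of a set of coset representatives.

\begin{corollary}\label{cor:normal}
Let $N$ be a narrow full normal subgroup of a graph product $G$. Then $G/N$ is centre-by-finite if and only if $G_v/(G_v\cap N)$ is centre-by-finite for every central vertex $v$.
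\end{corollary}

\begin{proof}
Each $p_i(N)$ is a nontrivial normal subgroup of $P_i$. If it were finite, it would fix a vertex of $T_v$ for $v\in V_i$, contradicting Lemma \ref{lem:parabolic}. So $P(N)=P_1\times\dots\times P_k$, and its image in $G/N$ is centre-by-finite by Theorem \ref{thm:main}. This image and those of the central vertex groups commute with each other and generate $G/N$. Hence $G/N$ is centre-by-finite exactly when all of them are.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $G$ be a graph product of finitely generated groups without central vertices and let $H<G$ be commensurated. Either $H$ maps onto a free product of infinitely many nontrivial groups, or $H$ is finitely generated and commensurable with a normal subgroup $K$ of $G$ such that $[P(H),P(H)]\le K\le P(H)$.
\end{corollary}

\begin{proof}
If the first alternative fails, then $H$ is narrow. Let $P=P(H)$. The projections of $H$ to the remaining factors are finite, so $H\to P$ has finite kernel and $H\cap P$ has finite index in $H$. By Theorem \ref{thm:main}, $H$ is finitely generated and we can take $K=(H\cap P)[P,P]$.
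\end{proof}

\begin{corollary}\label{cor:RAAG}
Let $H$ be a commensurated subgroup of a RAAG $G$. The following are equivalent:
\begin{enumerate}[(a)]
\item $H$ is finitely generated;
\item $H_1(H;\mathbb K)$ is finite dimensional for some field $\mathbb K$;
\item $H$ does not map onto a free group of infinite rank.
\end{enumerate}
If they hold, then $H$ has finite index in the kernel of a homomorphism $G'\to\Z^r$, where $G'$ is a direct factor of $G$, and $G'=G$ if $H$ is full.
\end{corollary}

\begin{proof}
Clearly (a) implies (b) and (b) implies (c), which says that $H$ is narrow. Assume (c), and let $P=P(H)$ and $G'=G_Z\times P$. Since RAAGs are torsion-free, $H\le G'$, and $G'=G$ if $H$ is full. The projection $H\to P$ has finitely generated image by Theorem \ref{thm:main}, and its kernel lies in the finitely generated abelian group $G_Z$. This gives (a).

As $[G',G']=[P,P]$, the same theorem shows that $H$ has finite index in $H[G',G']$. The latter has finite index in the kernel of the map from $G'$ to the largest torsion-free quotient of $G'/H[G',G']$.
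\end{proof}

Minasyan \cite[Corollary 11.3]{Minasyan} proved that a finitely generated normal subgroup of a RAAG with virtually polycyclic quotient is hereditarily conjugacy separable. It follows that every finitely generated commensurated subgroup of a RAAG is hereditarily conjugacy separable.

For finite vertex groups we obtain the following extension of \cite[Proposition 7.1]{LR}.

\begin{corollary}
Every narrow commensurated subgroup $H$ of a graph product of finite groups is commensurable with the direct factor $P(H)$. In a right-angled Coxeter group, this applies to every commensurated subgroup with $H_1(H;\Z/2)$ finite.
\end{corollary}

\begin{proof}
The group $G_Z$ is finite and $[P(H),P(H)]$ has finite index in $P(H)$, so the first assertion follows from Theorem \ref{thm:main}. A subgroup of a right-angled Coxeter group that is not narrow maps onto an infinite direct sum of copies of $\Z/2$.
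\end{proof}

\section{Subgroups of finite index}

We prove Theorem \ref{thm:rips} in two steps. We first allow the RAAG to depend on $Q$, and then find one finitely presented group that accounts for all $Q$. Both steps use the following observation.

\begin{remark}\label{rem:action}
Let a group $G$ act transitively on the right on a set $\Omega$. Suppose that this action commutes with a free left action of $Q$ having $n<\infty$ orbits, and fix $o\in\Omega$. The stabiliser $G_0$ of the set $Qo$ has index $n$ in $G$. The formula $og=\phi(g)o$ defines an epimorphism $\phi\colon G_0\to Q$, whose kernel is the stabiliser of $o$.
\end{remark}

The proof of the next proposition is in the spirit of \cite{Rips} and \cite{BB}: the defining relations let us slide a level set of a map to $Q$ in every direction.

\begin{proposition}\label{prop:twenty}
For every finitely presented group $Q$ there are a finite graph $\Gamma$, which is not a join, and a subgroup of index $20$ in $A_\Gamma$ that maps onto $Q$ with finitely generated kernel $N$. Moreover, $N$ contains the kernel of the natural map $A_\Gamma\to W_\Gamma$.
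\end{proposition}

\begin{proof}
Choose a finite subset $B=B^{-1}$ of $Q$, containing $1$, such that $Q$ is presented by the generators $B$ and the relations $ab=c$ that hold between elements of $B$. Any sufficiently large ball will do.

Let $\Omega=Q\times\{1,\dots,20\}$, with $Q$ acting by left multiplication. For indices $i\ne j$ and $b\in B$, let $(i\,j)_b$ be the involution that exchanges $(q,i)$ with $(qb,j)$ for all $q\in Q$ and fixes the other points. Thus $(i\,j)_b=(j\,i)_{b^{-1}}$. We write $(i\,j)=(i\,j)_1$ and call this involution \emph{plain}.

Let $S$ be the finite set of all products of four involutions $(i\,j)_b$ which use eight distinct indices and of which at least two are plain. Let $\Gamma$ have vertex set $S$, with two distinct elements adjacent if they commute as permutations. The group $A=A_\Gamma$ acts transitively on the right on $\Omega$. The action factors through $W_\Gamma$ and commutes with $Q$.

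A \emph{padding} is a product of two plain involutions using four distinct indices. Given $s,s'\in S$, choose distinct indices $i$ used by $s$ and $j$ used by $s'$, and indices $k\neq l$ used by neither. An element $(i\,k)(j\,l)p\in S$, with $p$ a padding, preserves neither the support of $s$ nor that of $s'$, so it commutes with neither. Hence $\Gamma$ is not a join.

By Remark \ref{rem:action}, it remains to prove that the stabiliser $N$ of $o=(1,1)$ is finitely generated. We use the following relations.

\begin{itemize}
\item[$(\ast)$] Suppose that $s\in S$ has distinct factors $(i\,j)_a$ and $(k\,l)_b$, that $c,d\in B$ satisfy $ad=cb$, and that the padding $p$ uses no index of $s$. Then $t=(i\,k)_c(j\,l)_d\,p$ belongs to $S$ and commutes with $s$.
\end{itemize}

Indeed, $s$ and $t$ act as commuting double transpositions on each set $\{(q,i),(qa,j),(qc,k),(qad,l)\}$, and outside these sets their supports are disjoint.

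For $g\in A$ write $og=(\pi(g),\iota(g))$. In the Cayley graph of $A$, give the directed edge from $g$ to $gs^{\pm1}$ the \emph{label} $\pi(g)^{-1}\pi(gs^{\pm1})$. With $i=\iota(g)$, the label is $b$ if $s$ has a factor $(i\,j)_b$, and it is $1$ if $s$ does not use $i$. Every element of $B$ labels some edge at $g$. An edge is \emph{flat} if its label is $1$, and a \emph{plateau} is a connected component of the graph of flat edges. Let $[g]$ be the plateau of $g$. In the three steps below, $g\in A$ and $i=\iota(g)$.

\emph{Step 1: all edges with label $b$ starting at $g$ end in the same plateau.} We may assume that $b\ne1$. Suppose that $s$ has a factor $(i\,j)_b$. Choose a plain factor $(k\,l)$ of $s$ and a padding $p$ using no index of $s$, and put
\[
t=(i\,k)_b(j\,l)\,p.
\]
By $(\ast)$, $t$ commutes with $s$. For all signs $\varepsilon,\eta$, the edges from $gs^\varepsilon$ and from $gt^\eta$ to $gs^\varepsilon t^\eta$ are flat. Hence $[gs^\varepsilon]=[gt^\eta]$, and we may replace $s$ by $t$.

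Now let $s$ and $s'$ both give the label $b$ at $g$. Together they use at most $15$ indices, so we can replace both using the same padding $p_1$. This gives
\[
(i\,k)_b(j\,l)\,p_1\quad\text{and}\quad(i\,k')_b(j'\,l')\,p_1.
\]
Replacing again, using the same factor $(k_1\,l_1)$ of $p_1$ and a common padding $p_2$, gives
\[
(i\,k_1)_b(k\,l_1)\,p_2\quad\text{and}\quad(i\,k_1)_b(k'\,l_1)\,p_2.
\]
A third replacement, using a factor $(k_2\,l_2)$ of $p_2$ and a common padding $p_3$, turns both into $(i\,k_2)_b(k_1\,l_2)\,p_3$. This completes Step 1. We denote the plateau in question by $g\cdot b$.

\emph{Step 2: $g\cdot b$ depends only on $[g]$ and $b$.} Suppose that the edge from $g$ to $gs^\varepsilon$ is flat. If $s$ has a plain factor $(i\,j)$, choose a second plain factor $(k\,l)$ and let $t=(i\,k)_b(j\,l)_b\,p$ as in $(\ast)$. Otherwise $s$ does not use $i$, and we choose $t\in S$ which has a factor $(i\,k)_b$ and uses no index of $s$. In both cases $t$ commutes with $s$, the edges from $g$ to $gt$ and from $gs^\varepsilon$ to $gs^\varepsilon t$ have label $b$, and the edge from $gt$ to $gts^\varepsilon$ is flat. So $g\cdot b=(gs^\varepsilon)\cdot b$. We may therefore write $[g]\cdot b$.

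\emph{Step 3: if $a,b,c\in B$ and $ab=c$, then $([g]\cdot a)\cdot b=[g]\cdot c$.} Take $s=(i\,j)_a(k\,l)\,p\in S$ and $t=(i\,k)_c(j\,l)_b\,p'$, where the padding $p'$ uses no index of $s$. They commute by $(\ast)$. The path $g,gs,gst$ has labels $a,b$, and the path $g,gt,gts$ has labels $c,1$. This proves Step 3.

Since also $[g]\cdot1=[g]$, we have defined a right action of $Q$ on the set of plateaus. Following any path from $1$ to $g$, we find that $[g]=[1]\cdot\pi(g)$. Hence $\pi^{-1}(1)$ is the vertex set of the single plateau $[1]$. This set is a union of $20$ cosets $Ng$, and left multiplication by $N$ preserves labels. So $N$ acts freely and cocompactly on the connected graph $[1]$, and it is finitely generated.
\end{proof}

For the second step, fix a free group $F$ with a basis $X$ of $35$ elements. Let $\Lambda\subset F$ be the set of elements of length at most $4$.

\begin{lemma}\label{lem:bounded}
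Let $Q$ be finitely presented. There are a finite transitive right $F$-set $K$, a point $k_0\in K$ with stabiliser $F_0$, and subsets $K_w\subseteq K$ for $w\in\Lambda$, such that $w$ fixes $K_w$ pointwise, $K_1=K$, and
\[
Q\cong F_0/E,\qquad\text{where } E=\langle gwg^{-1}\mid w\in\Lambda,\ g\in F,\ k_0g\in K_w\rangle.
\]
\end{lemma}

\begin{proof}
Present $Q$ with $m\geq1$ generators and with relators $r_1,\dots,r_l$ of length at most $3$. Let $\Theta$ be a path with $m$ vertices, with a loop at each vertex representing a generator. The square complex $\Theta\times[0,l]$ has vertices of valence at most $6$.

Represent $r_j$ by a closed path in $\Theta\times\{j\}$ made of at most three loops and three embedded arcs. This path visits each vertex at most $6$ times. Attach a polygon along it and, if the polygon has more than three sides, triangulate it by a zigzag of diagonals, at most two at each corner. We obtain a finite connected complex with fundamental group $Q$, valence at most $18$, and faces with at most $4$ sides.

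Each edge meets at most $34$ others. So we can orient the edges and colour them by $X$ in such a way that distinct edges of the same colour are disjoint. For each edge which is not a loop, add a parallel edge of the same colour and opposite orientation, together with a bigon between the two. At each vertex that meets no edge of colour $x$, add a loop of colour $x$ bounding a disc. The fundamental group is unchanged, and the $1$-skeleton is now the Schreier graph of a transitive action of $F$ on the vertex set $K$. For $w\ne1$, let $K_w$ be the set of vertices starting from which the boundary of some face reads $w$. The fundamental group of the complex at any vertex $k_0$ is then $F_0/E$.
\end{proof}

In the next proof we combine two conditional transpositions into a permutation that is nontrivial only where both conditions hold. This device is familiar from Barrington's theorem \cite{Barrington}.

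\begin{proposition}\label{prop:universal}
There is a finitely presented group $U$ such that, for every finitely presented group $Q$, some finite index subgroup of $U$ maps onto $Q$ with finitely generated kernel.
\end{proposition}

\begin{proof}
Let $\widetilde U$ have generators $x_1,x_2,x'$ for $x\in X$, generators $c_w$ for $w\in\Lambda$, and one more generator $d$. Writing $\bar x=x_1x_2$, its relations are
\[
[x_1,y_2]=[\bar x,y']=[\bar x,c_w]=[\bar xx',d]=1\qquad(x,y\in X,\ w\in\Lambda).
\]
For $f\in F$, let $f_1$, $f_2$ and $\bar f$ be the images of $f$ under $x\mapsto x_1$, $x\mapsto x_2$ and $x\mapsto\bar x$. For $w\in\Lambda$ put
\[
z_w=(c_wd)^2,\qquad \rho_w=w_1z_ww_1^{-1}z_w^{-1}.
\]
Let $R$ be the normal closure of the $\rho_w$, and let $U=\widetilde U/R$.

Given $Q$, take $K$, $k_0$, $K_w$, $F_0$ and $E$ from Lemma \ref{lem:bounded}. The generators of $\widetilde U$ act on the right on $\Omega=F\times K\times\{1,2,3\}$, changing a point $(g,k,i)$ as follows:
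\begin{itemize}
\item $x_1$ replaces $g$ by $gx$ if $i=1$, and $x_2$ does so if $i\ne1$;
\item $x'$ replaces $k$ by $kx$;
\item $c_w$ applies the transposition $(1\,2)$ to $i$ if $k\in K_w$;
\item $d$ applies the transposition $(2\,3)$ to $i$ if $k=k_0g$.
\end{itemize}
In all other cases the point is fixed. Since $\bar x$ always replaces $g$ by $gx$, the relations of $\widetilde U$ hold. The action is transitive: the $\bar x$ and $x'$ are transitive on the points with a given $i$, while $c_1$ and $d$ connect the three values of $i$. It commutes with the left action of $F_0$ on the first coordinate, which is free and has finitely many orbits.

We show that the stabiliser $M<\widetilde U$ of a point is finitely generated. Let $J$ be the subgroup generated by the $x'$, the $c_w$ and $d$. By the relations, it is normalised by $\bar F=\{\bar f\mid f\in F\}$. Put $U'=J\bar F$ and $U''=\langle x_1,x_2\mid x\in X\rangle$.

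The group $J$ does not change the first coordinate, so its orbits are finite. An element of $J\bar f$ multiplies the first coordinate by $f$. Hence each point stabiliser in $U'$ is a finite index subgroup of $J$. Each point stabiliser in $U''$ is $\{f_1\mid f\in F\}$ or $\{f_2\mid f\in F\}$. All these stabilisers are finitely generated.

The amalgam $U'\ast_{\bar F}U''$ maps onto $\widetilde U$, and $\bar F$ has finitely many orbits on $\Omega$. So the preimage of $M$ acts on the Bass--Serre tree of this amalgam with finitely many orbits of edges and with finitely generated vertex stabilisers. It is therefore finitely generated, and so is $M$.

Next we show that the $R$-orbits on $\Omega$ are the $E$-orbits. The element $z_w$ acts on $(g,k,i)$ by a $3$-cycle on $i$ if $k=k_0g\in K_w$, and fixes it otherwise. In the first case $w_1$ moves the point within its $E$-orbit, because $gw=(gwg^{-1})g$. Thus $z_w$ and $w_1$ have disjoint supports on $E\backslash\Omega$, and $R$ acts trivially on $E\backslash\Omega$.

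Conversely, for $\omega\in\Omega$ consider the subgroup $E_\omega=\{f\in E\mid f\omega\in\omega R\}$. It does not depend on $\omega$, since $R$ is normal in the transitive group $\widetilde U$. If $k=k_0g\in K_w$, the four factors of $\rho_w$ act by
\[
(g,k,1)\mapsto(gw,k,1)\mapsto(gw,k,i)\mapsto(gw,k,i)\mapsto(gw,k,1),
\]
where $i\ne1$. So $gwg^{-1}\in E_\omega$. Hence $E_\omega=E$, as required.

It follows that $U$ acts transitively on $E\backslash\Omega=\Omega/R$, with finitely generated point stabiliser $MR/R$. This action commutes with a free action of $F_0/E\cong Q$ having finitely many orbits, and Remark \ref{rem:action} completes the proof.
\end{proof}

\begin{theorem}\label{thm:rips}
There is a finite graph $\Gamma$, which is not a join, with the following property. For every finitely presented group $Q$, the RAAG $A_\Gamma$ has a finite index subgroup that maps onto $Q$ with finitely generated kernel. The same holds for the right-angled Coxeter group $W_\Gamma$.
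\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:twenty} to the group $U$ of Proposition \ref{prop:universal}. We obtain $\Gamma$ and an epimorphism $\phi$, with finitely generated kernel, from a finite index subgroup of $A_\Gamma$ to $U$. Given $Q$, let $U_0<U$ have finite index and let $\psi\colon U_0\to Q$ be an epimorphism with finitely generated kernel. Then $A_0=\phi^{-1}(U_0)$ has finite index in $A_\Gamma$. The kernel $N$ of $\psi\phi\colon A_0\to Q$ has the normal subgroup $\ker\phi$ with quotient $\ker\psi$, so it is finitely generated. As $N$ contains the kernel of $A_\Gamma\to W_\Gamma$, the statement passes to $W_\Gamma$.
\end{proof}

\begin{corollary}\label{cor:failure}
Let $A=A_\Gamma$ be the RAAG of Theorem \ref{thm:rips}.
\begin{enumerate}
\item There are subgroups $H\lhd A_1\lhd A$ such that $H$ is finitely generated and contains a full normal subgroup of $A$, the index of $A_1$ is finite, and $A_1/H$ is a non-abelian free group. No subgroup of $H$ is joined to $A$ by a subnormal series with finite or cyclic factors.
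\item Some finitely generated subnormal subgroup of $A$ has undecidable membership problem.
\item Some normal subgroup of a finite index subgroup of $A$ has finitely generated abelianisation but is not finitely generated.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $Q$, let $A_0$ and $N$ be as in the previous proof. Let $A_1$ be the normal core of $A_0$ in $A$ and let $H=N\cap A_1$. Then $H$ has finite index in $N$, and $A_1/H$ has finite index in $Q$. Moreover, $H$ contains the nontrivial normal subgroup $A_1\cap\ker(A_\Gamma\to W_\Gamma)$, which is full because $\Gamma$ is not a join.

For (1), take $Q$ free of rank two. If a series as in the statement existed, then intersecting it with $A_1$ and projecting would give a series for $A_1/H$, starting at the trivial group, with finite or cyclic factors. A non-abelian free group has no such series.

For (2), take $Q$ with undecidable word problem.

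For (3), take $Q=\mathrm{Alt}(5)\ast\Z$. The normal closure of $\mathrm{Alt}(5)$ is perfect and is not finitely generated. Its preimage in $A_0$ is therefore not finitely generated, while the abelianisation of this preimage is a quotient of $N$.
\end{proof}

\end{document}
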